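\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\enp}{\begin{flushright} $\Box$ \end{flushright}}

\begin{document}

\title{From Weyl distances to collineations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on every Grassmannian of an infinite spherical building of type
$A_n$, $D_n$, $E_6$, $E_7$, $E_8$ or $F_4$, a bijection preserving a nontrivial
Weyl distance, or any nontrivial set of Weyl distances, in both directions is a
collineation.
\end{abstract}

\section{Introduction}

By a classical theorem of Chow \cite{Cho}, adjacency alone determines a
Grassmann space. Apart from the trivial case of a projective space, a bijection
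preserving adjacent pairs of subspaces in both directions is induced by a
semilinear map or by a duality. Adjacency can be traded for other relations.
Blunck and Havlicek \cite{BlH} did this for complementarity, Havlicek and
\v Semrl \cite{HaS} for pairs of matrices whose difference has full rank, and
Lim \cite{Lim} for pairs of subspaces at bounded distance.

Grassmann spaces are instances of a general construction. The vertices of a
fixed type in a spherical building are the points of a point-line geometry,
called a Grassmannian of the building. Two points can be in finitely many
relative positions, the Weyl distances. Does each nontrivial Weyl distance
determine the lines? More generally, does every graph on the points that is
defined by the building determine the lines?

The analogous question for chambers was treated by Abramenko and Van Maldeghem
\cite{AbV}, and the case of rank two by Govaert and Van Maldeghem \cite{GoV}.
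De Schepper and Van Maldeghem answered the first question for projective spaces
\cite{DV1} and, under a technical restriction, for polar spaces \cite{DV2},
where there are true exceptions. For finite buildings the automorphism groups
of all these graphs can be extracted from the work of Liebeck, Praeger and Saxl
\cite{LPS}, which depends on the classification of finite simple groups. There
remain the infinite buildings of types $E_6$, $E_7$, $E_8$ and $F_4$. To our
knowledge, the only relation besides collinearity that has been treated there
is opposition; see Kasikova and Van Maldeghem \cite{KaV} and Busch and Van
Maldeghem \cite{BuV}. We will answer both questions for all these buildings and
all types of vertices. The proof covers the types $A_n$ and $D_n$ as well, so
it also extends the known results there to arbitrary sets of distances.

Our starting point is \cite[Proposition 2.2]{HaS}. It says that distinct
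matrices $A,B$ are adjacent exactly when there is a third matrix $R$ such that,
whenever $X-R$ has full rank, so does $X-A$ or $X-B$. The reason is that a test
matrix $X$ treats all matrices on a line alike, with at most one exception.
This property of lines survives for every relation defined by a building, and
versions of it underlie the round-up triples and quadruples of
\cite{KaV,DV1,DV2}. In general it does not characterize lines, and we will not
try to list the sets that have it. Instead, we apply the test only to sets
passing through two collinear points. This produces a system of blocks
invariant under all preservers. A block is determined by any two of its points,
so it is invariant under their stabilizer. An argument with root groups then
identifies the blocks.

We now fix the notation; see \cite{AbB,Tit} for the background. Let $\Delta$ be
a thick spherical building with infinitely many chambers, of type $A_n$
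($n\ge3$), $D_n$ ($n\ge4$), $E_6$, $E_7$, $E_8$ or $F_4$. Let $G$ be its group
of type-preserving automorphisms. Choose a node $j$ of the diagram and let $X$
be the set of vertices of type $j$, called \emph{points}. The \emph{shadow} of
a set of chambers is the set of points that are vertices of these chambers. A
\emph{line} is the shadow of a $j$-panel, and two distinct points on a line are
\emph{collinear}. A \emph{collineation} is a permutation of $X$ that permutes
the lines. Two pairs of points have the same Weyl distance if and only if they
lie in the same $G$-orbit.

\begin{theorem}\label{graph}
Let $R$ be a set of ordered pairs of distinct points of $X$ which is a union of
$G$-orbits. Assume that $R$ is nonempty and does not contain all pairs of
distinct points. Let $\phi:X\to X$ be a bijection such that $(a,b)\in R$ if and
only if $(\phi(a),\phi(b))\in R$. Then $\phi$ is a collineation.
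\end{theorem}

This follows from the next theorem, applied to $A=\{b:(a,b)\in R\}$ for a fixed
point $a$.

\begin{theorem}\label{family}
Let $A\subset X$ be invariant under the stabilizer in $G$ of some chamber, and
assume that both $A$ and $X\setminus A$ have at least two elements. Then every
bijection $\phi:X\to X$ that permutes the sets $gA$, $g\in G$, is a
collineation.
\end{theorem}

Theorem \ref{family} also applies to the bipartite graphs defined by Weyl
distances between points and simplices of any other type. Another consequence
concerns the group generated by the root groups, which has the same orbits on
pairs as $G$. Every group of permutations of $X$ containing it is either doubly
transitive or consists of collineations.

Conversely, the elements of $G$ preserve all the relations above. It is well
known that collineations are induced by automorphisms of $\Delta$, but we will
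not need this. The types $B_n$ and $C_n$ are not covered, and the theorems fail
for them. For example, the maximal singular subspaces of a parabolic quadric of
Witt index $n\ge3$ can be identified with one family of maximal singular
subspaces of a hyperbolic quadric of Witt index $n+1$. The larger orthogonal
group then preserves the relation of being at distance at most two.

The blocks are constructed in the second section and studied in the third. The
last two sections complete the proof in the simply laced case and for $F_4$,
and they do not depend on each other.

\section{Uniform sets}

Let $A$ be as in Theorem \ref{family}, and let $H$ be the group of all
permutations of $X$ that permute the sets $gA$. It contains the permutations
induced by $G$. We have to show that $H$ maps lines to lines.

Let $O$ be the set of all pairs $(ha,hb)$, where $h\in H$ and $a,b$ are
collinear. This is a single $H$-orbit, and it is symmetric. Put
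$O(x)=\{y:(x,y)\in O\}$. We call the sets $gA$, $g\in G$, and $O(x)$, $x\in X$,
\emph{test sets}. They are permuted by $H$. A set $Z\subset X$ is called
\emph{uniform} if for every test set $A'$ we have
$$
|Z\cap A'|\le1\quad\mbox{or}\quad |Z\setminus A'|\le 1 .
$$
Clearly, $H$ maps uniform sets to uniform sets.

Let $W$ be the Weyl group, with generators $s_i$, $i\in S$, and let $\delta$ be
the $W$-valued distance between chambers. For $J\subset S$ we write $W_J$ for
the subgroup generated by the $s_i$, $i\in J$, and $w_J$ for its longest
element. Put $I=S\setminus\{j\}$, and let $K$ consist of $j$ and all nodes not
joined to $j$. Then $W_K=\langle s_j\rangle\times W_{K\cap I}$, and the lines
are the shadows of the residues of type $K$.

The distance $\delta(C,a)$ from a chamber to a point is a coset in $W/W_I$. The
test sets are the sets
$$
\{a\in X: f(\delta(C,a))=1\},
$$
where $C$ is any chamber and $f$ is one of two functions $W\to\{0,1\}$ that are
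constant on the cosets $wW_I$. We call these two the \emph{test functions}.

We will use the Demazure product $*$ on $W$. This is the associative product
for which $w*s_i$ is the longer of $w$ and $ws_i$, and $s_i*w$ is the longer of
$w$ and $s_iw$. It is increasing in both variables for the Bruhat order $\le$,
and $u*w_J$ is the longest element of $uW_J$. By the classification in
\cite{Tit}, all panels of $\Delta$ are infinite. This gives us enough test
chambers.

\begin{lemma}\label{generic}
Let $E,D_1,\ldots,D_r$ be chambers and $u\in W$. Then there is a chamber $C$
such that $\delta(C,D_k)=u*\delta(E,D_k)$ for $k=1,\ldots,r$.
\end{lemma}

{\bf Proof.} By induction on the length of $u$ we may assume that $u=s_i$. Take
for $C$ any chamber in the $i$-panel of $E$ that differs from the projections
of $D_1,\ldots,D_r$ onto this panel. \enp

Fix a residue $\rho_0$ of type $K$ and let $\ell$ be its shadow. For a point
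$c$, the distances from the chambers of $\rho_0$ to the chambers containing $c$
form a double coset $W_KwW_I$. We call its shortest element $w$ the
\emph{position} of $c$. The points in position $1$ are those of $\ell$. A
position $w\ne1$ is called \emph{neutral} if
$$
f(u*w)=f(u)
$$
for both test functions $f$ and every $u\in W$ that is longest in $uW_K$. Let
$J$ consist of $K$ and all $i$ such that $s_i$ occurs in a reduced word for a
neutral position. Let $\rho$ be the residue of type $J$ containing $\rho_0$,
and let $V$ be its shadow. The following result takes the place of
\cite[Proposition 2.2]{HaS}.

\begin{proposition}\label{key}
The set $V$ is uniform, and $J\ne S$. Every uniform set containing two points
of $\ell$ has at most $|W|$ points outside $V$.
\end{proposition}

{\bf Proof.} Let $Z$ be a uniform set containing distinct points $a,b\in\ell$
and distinct points $c,d$ in the same position $w\ne1$. Let $u$ be longest in
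$uW_K$. Apply Lemma \ref{generic} to a chamber $E$ of $\rho_0$, to chambers of
$\rho_0$ containing $a$ and $b$, and to chambers containing $c$ and $d$. Every
element of $W_KwW_I$ is a product $v_1wv_2$ with $v_1\in W_K$, $v_2\in W_I$ and
additive lengths, and $u*v_1=u$. So we obtain a chamber $C$ with
$$
\delta(C,a)=\delta(C,b)=uW_I,\qquad \delta(C,c)=\delta(C,d)=(u*w)W_I .
$$
No test set contains two of these four points and misses the other two. Hence
$w$ is neutral, and $c,d\in V$. Thus $Z\setminus V$ has at most one point in
each position, which proves the last assertion.

We next show that $V$ is uniform. Let $C$ be a chamber, $f$ a test function,
and $z$ the distance from $C$ to its projection onto $\rho$. Put $I'=I\cap J$.
Apart from the point belonging to this projection, every point of $V$ has
distance $zvW_I$ from $C$ for some $v\in W_J\setminus W_{I'}$. It is therefore
enough to prove that $f'(v)=f(zv)$ is constant on $W_J\setminus W_{I'}$. Since
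$z$ is shortest in $zW_J$, we have $f'(u*w)=f'(u)$ whenever $w$ is neutral and
$u\in W_J$ is longest in $uW_K$.

Suppose that $f'(v)\ne f'(w_J)$ for some $v\in W_J\setminus W_{I'}$, and choose
such a $v$ of maximal length. Then $v$ is the longest element of the coset
$\Omega=vW_{I'}$. This coset is a Bruhat interval $[v_0,v]$ with $v_0\ne1$. If
$u\in\Omega$ is longest in $uW_K$ and $w$ is neutral, then
\begin{equation}\label{below}
u*w\le v.
\end{equation}
Indeed, $v'=u*w*w_{I'}$ satisfies $v'\ge u*w_{I'}=v$ and
$f'(v')=f'(u)=f'(v)$, so that $v'=v$.

Let $\Omega'$ be the set of all $u\in\Omega$ with $u*s_j\in\Omega$. Every
reduced word for $v_0$ ends with $s_j$, so $v_0\in\Omega'$. We claim that
$u*s_i\in\Omega'$ whenever $u\in\Omega'$ and $i\in I'$. If $i\in K$, then
$u*s_i*s_j=u*s_j*s_i\in\Omega$. If $i\notin K$, then $s_i$ occurs in a neutral
position $w$. Reduced words for $w$ end with $s_j$, so $s_is_j\le w$. The
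element
$$
u'=u*w_K=u*s_j*w_{K\cap I}
$$
belongs to $\Omega$ and is longest in $u'W_K$. By (\ref{below}) we get
$u\le u*s_i*s_j\le u'*w\le v$, and the claim follows.

Consequently $v=v_0*w_{I'}\in\Omega'$, that is, $v*s_j=v$. Now $v*s_i=v$ for
all $i\in J$, so $v=w_J$. This contradiction shows that $V$ is uniform.
Finally, $X$ is not uniform by the assumption on $A$, and hence $J\ne S$. \enp

We call the sets $hV$, $h\in H$, \emph{blocks}. The blocks $gV$, $g\in G$, are
called \emph{standard}. Every block is infinite and uniform, and every line
lies in a standard block.

We need the following theorem of Brailovsky, Pasechnik and Praeger \cite{BPP}.
If a group acts on a set, and a subset $V$ has the property that the numbers
$|hV\setminus V|$ are bounded by a finite constant, then $V$ has finite
symmetric difference with an invariant subset.

\begin{proposition}\label{blocks}
Two distinct points lie in a common block if and only if they form a pair in
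$O$, and this block is then unique. In particular, a block containing two
collinear points is standard.
\end{proposition}

{\bf Proof.} Every pair in $O$ lies in a block. Conversely, let $x\in V$. Then
$V$ contains a line through $x$, so $V\cap O(x)$ is infinite. As $V$ is uniform
and $x\notin O(x)$, we have $V\setminus\{x\}\subset O(x)$. Hence any two
distinct points of a block form a pair in $O$.

For uniqueness it suffices to show that a block $hV$ containing two points of
$\ell$ equals $V$. By Proposition \ref{key}, $hV\setminus V$ is finite. Thus
$h^{-1}V$ contains all but finitely many points of $V$, and in particular two
points of $\ell$. So $h^{-1}V\setminus V$ is finite as well. Therefore $h$
belongs to the subgroup $H_1$ of those elements of $H$ that change $V$ by a
finite set.

Proposition \ref{key} gives $|h_1V\setminus V|\le|W|$ for all $h_1\in H_1$. By
the quoted theorem, some $H_1$-invariant set $V^*$ differs from $V$ by a finite
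set. This finite set is invariant under the stabilizer of $\rho$ in $G$. But
all orbits of that stabilizer on $X$ are infinite: the stabilizer of a chamber
of $\rho$ has only one finite orbit, namely the point of that chamber, and the
orbit of this point under the stabilizer of $\rho$ is $V$. Hence $V^*=V$ and
$hV=V$. \enp

\section{Blocks without collinear points}

We identify an apartment $\Sigma$ with the Coxeter complex of a root system
with simple roots $\alpha_i$, $i\in S$. Long roots have squared length $2$, and
in the simply laced case all roots are long. The Coxeter diagram $F_4$ is
symmetric, and the roots only serve to label half-apartments. So in that case
we may assume that $j\in\{1,2\}$ and that $\alpha_1,\alpha_2$ are long. The
points of $\Sigma$ form the orbit $W\lambda$, where $\ip{\lambda}{\alpha_j}=1$
and $\ip{\lambda}{\alpha_i}=0$ for $i\ne j$. The inner product of two points
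does not depend on the apartment in which it is computed.

For $c\in W\lambda$ and a root $\alpha$ the number $\ip c\alpha$ is an integer.
The stabilizer of $c$ in $W$ is transitive on the roots of a given length for
which this integer has a given nonzero value \cite[Lemma 1]{ABS}. In
particular, $c$ and $s_\alpha c$ are collinear if $\alpha$ is long and
$\ip c\alpha=1$.

We recall some facts on root groups \cite{AbB,Tit,TiW}. Let $T$ be the
pointwise stabilizer of $\Sigma$ in $G$. The root group $U_\alpha$ fixes $c$ if
and only if $\ip c\alpha\ge0$. The group
$L_\alpha=\langle U_\alpha,U_{-\alpha}\rangle$ contains an element inducing the
reflection $s_\alpha$ on $\Sigma$. If $\ip c\alpha>0$, then $L_\alpha$ is
doubly transitive on the orbit $L_\alpha c$. In this case $U_\alpha$ is regular
on $L_\alpha c\setminus\{c\}$, and $TU_\alpha$ is the stabilizer of $c$ in
$TL_\alpha$. We need two properties of the action of $T$ by conjugation.

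\begin{enumerate}
\item[(T1)] $T$ is transitive on $U_\alpha\setminus\{1\}$ for every root
$\alpha$.
\item[(T2)] If $\beta\ne\pm\gamma$, then some $t\in T$ centralizes $U_\beta$
and fixes no element of $U_\gamma\setminus\{1\}$.
\end{enumerate}

Every root lies in a subsystem of type $A_2$, and (T1) is a standard property
of the corresponding Moufang plane. For type $A_n$, property (T2) is seen with
diagonal matrices. For the other types the root groups are vector spaces over
the infinite field $\FF$ of definition. Every homomorphism $\chi$ from the root
lattice to $\FF^*$ is realized by an element of $T$ acting on each $U_\alpha$
as the scalar $\chi(\alpha)$, and this gives (T2). For $F_4$ this description,
and the heights in the next paragraph, refer to the root lengths provided by
the classification. The resulting statements do not involve lengths.

Let $U$ be the group generated by the positive root groups for some chamber of
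$\Sigma$. Number these root groups $U_1,\ldots,U_N$ by increasing height. Then
each product $U_r\cdots U_N$ is a normal subgroup of $TU$, and every element of
$U$ has a unique expression $u_1\cdots u_N$ with $u_r\in U_r$. The least $r$
with $u_r\ne1$ is called its \emph{leading index}. The next lemma is a familiar
argument on overgroups of tori; compare \cite{Sei}.

\begin{lemma}\label{torus}
Let $M$ be a subgroup of $G$ containing $T$ and $pTp^{-1}$, where $p\in U$.
Then $p$ is a product of elements of root groups contained in $M$.
\end{lemma}

{\bf Proof.} We first prove, by downward induction on $r$, that $U_r\subset M$
whenever some $u\in M\cap U$ has leading index $r$. Write $u=u_rv$ with
$v\in U_{r+1}\cdots U_N$. Multiplying on the right by elements of root groups
contained in $M$, we can arrange that either $v=1$, or $v$ has a leading index
$k$ with $U_k\not\subset M$. In the second case take $t\in T$ that centralizes
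$U_r$ and fixes no nontrivial element of $U_k$. Then
$u^{-1}tut^{-1}=v^{-1}tvt^{-1}$ belongs to $M$ and has leading index $k$,
contrary to the induction hypothesis. So $u_r\in M$, and $U_r\subset M$ by
(T1).

Now multiply $p$ on the left by elements of root groups contained in $M$. We
obtain an element $q$ with $qTq^{-1}\subset M$ such that either $q=1$, or $q$
has a leading index $k$ with $U_k\not\subset M$. In the second case (T2) yields
$t\in T$ for which $qtq^{-1}t^{-1}\in M$ has leading index $k$. This
contradicts the first paragraph. \enp

\begin{lemma}\label{roots}
Let $c\in W\lambda$ and let $\alpha$ be a root.
\begin{enumerate}
\item If $\ip c\alpha\ge2$, then $\alpha=\beta+\gamma$, where $\beta,\gamma$
are roots of the same length as $\alpha$ and $\ip c\beta=1$.
\item If $\ip c\alpha=1$ and $\alpha$ is short, then $2\alpha=\beta+\gamma$,
where $\beta,\gamma$ are long roots and $\ip c\beta=\ip c\gamma=1$.
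\end{enumerate}
In both cases $s_\alpha\beta=-\gamma$ and $s_\alpha\gamma=-\beta$.
\end{lemma}

{\bf Proof.} We may assume that $c=\lambda$. There are roots $\beta$ of each
length with $\ip c\beta=1$, namely $\alpha_j$ and, for $F_4$, the short root
$\alpha_j+\cdots+\alpha_3$. The sum of all such roots of one length is fixed by
$W_I$, so it is a positive multiple of $c$. One of them therefore satisfies
$\ip\alpha\beta>0$. Choose this $\beta$ of the length of $\alpha$ in the first
case and long in the second, and put $\gamma=-s_\alpha\beta$. \enp

\begin{lemma}\label{curve}
Let $Y$ be a block that is not standard. Let $c_0,d_0\in Y$ be distinct points
of an apartment $\Sigma$. Then there is a root $\alpha$ with
$\ip{c_0}\alpha>0$, $d_0=s_\alpha c_0$ and $L_\alpha c_0\subset Y$.
\end{lemma}

{\bf Proof.} Let $M$ be the stabilizer of $Y$ in $G$. By Proposition
\ref{blocks}, $Y$ has no collinear points, and $M$ contains every element of
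$G$ that fixes two points of $Y$. In particular $T\subset M$. We first observe
that
\begin{equation}\label{sym}
c\in Y\cap\Sigma,\quad \ip c\alpha>0,\quad U_{-\alpha}\subset M
\qquad\Longrightarrow\qquad L_\alpha\subset M .
\end{equation}
Indeed, put $Q=L_\alpha c$ and $d=s_\alpha c$. Then
$Q\setminus\{d\}=U_{-\alpha}c\subset Y$. Choose $g\in L_\alpha$ with
$gc,gd\in Q\setminus\{d\}$. The subgroup $gTg^{-1}$ of $TL_\alpha$ lies in $M$.
It moves $d$, because by (T1) the only points of $Q$ fixed by $T$ are $c$ and
$d$. The stabilizer $TU_{-\alpha}$ of $d$ is a maximal subgroup of
$TL_\alpha$, so (\ref{sym}) follows.

Since $Y$ is infinite, there is a point $e\in Y$ outside $\Sigma$. Let $U$
correspond to a chamber of $\Sigma$ containing $c_0$. By the Bruhat
decomposition $e=pc$ with $p\in U$ and $c\in\Sigma$. The group $pTp^{-1}$ fixes
$c_0$ and $e$, so it lies in $M$. Lemma \ref{torus} shows that $c\in Y$ and
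that some root group contained in $M$ moves $c$. By (\ref{sym}) there is a root
$\alpha$ with $\ip c\alpha>0$ and $L_\alpha\subset M$. Choose it with
$\ip c\alpha$ minimal.

The points $c,s_\alpha c\in Y$ are not collinear, so Lemma \ref{roots} provides
roots $\beta,\gamma$. Suppose that $U_\beta\subset M$. Conjugating with an
element of $L_\alpha$ we get $U_{-\gamma}\subset M$, and so $L_\gamma\subset M$
by (\ref{sym}). In the first case of Lemma \ref{roots} this contradicts
minimality. In the second case it gives collinear points $c,s_\gamma c\in Y$.
Hence $U_\beta\not\subset M$, and in the same way $U_\gamma\not\subset M$.

Now let $d\in Y\cap\Sigma$, $d\ne c$. The groups $U_\beta$ and $U_\gamma$ fix
$c$ and do not lie in $M$, so both of them move $d$. Thus $\ip d\beta<0$ and
$\ip d\gamma<0$, whence $\ip d\alpha<0$. The point $s_\alpha d$ also belongs to
$Y\cap\Sigma$, and $\ip{s_\alpha d}\alpha>0$. It must therefore be $c$. We have
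shown that $Y\cap\Sigma=\{c,s_\alpha c\}$. This set is $\{c_0,d_0\}$, and the
lemma follows after changing the sign of $\alpha$ if necessary. \enp

\begin{proposition}\label{short}
Suppose that $c,d$ are distinct points of a block $Y$ that is not standard.
Then $\Delta$ has type $F_4$, and in an apartment containing $c$ and $d$ we
have $d=s_\alpha c$, where $\alpha$ is a short root with $\ip c\alpha=1$.
\end{proposition}

{\bf Proof.} Take $\alpha$ from Lemma \ref{curve}. As $c$ and $d$ are not
collinear, we only have to exclude $\ip c\alpha\ge2$. In that case write
$\alpha=\beta+\gamma$ as in Lemma \ref{roots}. The only roots in the plane
spanned by $\beta$ and $\gamma$ are $\pm\alpha,\pm\beta,\pm\gamma$.

The group $L=\langle T,L_\beta,L_\gamma\rangle$ acts on a Moufang projective
plane. Since $\ip c\beta$ and $\ip c\gamma$ are positive, the stabilizer of $c$
in $L$ is the stabilizer of a flag. So we may identify the orbit $Lc$ with the
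set of flags of this plane. Two flags at distance
$w\in\langle s_\beta,s_\gamma\rangle$ form a pair in the $L$-orbit of $(c,wc)$.
The flags $c=(p,l)$ and $d=(p',l')$ are opposite. If $z$ is the intersection of
$l$ and $l'$, then
$$
L_\alpha c=\{(q,qz): q\in pp'\}.
$$

Choose $r\in l\setminus\{p,z\}$ and let $x$ be the flag $(r,rp')$. It is
opposite to all flags of $L_\alpha c$ other than $c$ and $d$, and its distances
to these two have length two. Since $(c,d)\in O$, the set $O(x)$ contains
infinitely many points of $Y$. As $Y$ is uniform, it contains $c$ or $d$. The
two elements of length two are inverse to each other and $O$ is symmetric. We
conclude that $(c,e)\in O$, where $e=s_\beta s_\gamma c$.

Write $s_\beta c=c-m\beta$ and $s_\gamma c=c-n\gamma$, where $m,n>0$. Then
$$
c-e=(m+n)\beta+n\gamma ,
$$
which is not a multiple of a root. By Lemma \ref{curve}, the block $Y'$
containing $c$ and $e$ is standard. So it consists of the points incident with
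some simplex $\sigma$. There is an apartment containing $c$, $e$ and $\sigma$.
The stabilizer of $c$ and $e$ preserves $Y'$ and is transitive on the
apartments containing these two points. Hence we may assume that $\sigma$ lies
in $\Sigma$.

Let $\nu$ be a vector in the open cone corresponding to $\sigma$. The points of
$Y'\cap\Sigma$ are the points of $W\lambda$ at which $\ip\nu\cdot$ is maximal.
Comparing $c$ with $s_\beta c$ and $s_\gamma c$ gives $\ip\nu\beta\ge0$ and
$\ip\nu\gamma\ge0$. From $\ip\nu{c-e}=0$ we see that both numbers vanish. Thus
$\ip\nu\alpha=0$ and $d\in Y'$. Proposition \ref{blocks} now yields $Y=Y'$, a
contradiction. \enp

\section{The simply laced case}

We prove Theorem \ref{family} for the types $A_n$, $D_n$ and $E_n$. By
Proposition \ref{short} all blocks are standard. It remains to show that
$V=\ell$, since then the blocks are the lines.

Choose the apartment so that its fundamental chamber belongs to $\rho_0$, and
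put
$$
c=w_J\lambda=\lambda-\sum_{k\in J}m_k\alpha_k .
$$
Here $m_k\ge0$ and $m_j\ge1$. For $w\in W_J$ the difference $w\lambda-c$ is a
nonnegative combination of simple roots. Every pair of points in a standard
block lies in the $G$-orbit of a pair $(\lambda,w\lambda)$ with $w\in W_J$.
Therefore
\begin{equation}\label{bound}
\ip xy\ge\ip\lambda c\qquad\mbox{for all }(x,y)\in O .
\end{equation}

By Proposition \ref{key} there is a node $i\notin J$, and it is joined to $j$
because $K\subset J$. The point $x=s_is_j\lambda=\lambda-\alpha_j-\alpha_i$ is
collinear with both $\lambda$ and $s_j\lambda$. So $O(x)$ contains all points
of $V$ with at most one exception. We have $\ip x{\alpha_k}\ge0$ for every
$k\in J$, and $\ip c{\alpha_k}<0$ for some $k\in J$. For such a $k$ the group
$U_{\alpha_k}$ fixes $x$, and the orbit $U_{\alpha_k}c$ is an infinite subset
of $V$. It follows that $c\in O(x)$, and (\ref{bound}) gives
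$$
\ip{\alpha_i}c+\ip{\alpha_j}c\le0 .
$$

The first term is at least $m_j$. The second equals
$\ip{w_J\alpha_j}\lambda$, which is at least $-1$ because $-w_J\alpha_j$ is a
simple root. Hence $m_j=1$ and $\ip{\alpha_j}c=-1$. Then $s_jc=c+\alpha_j$
satisfies $\ip\lambda{s_jc}=\ip\lambda\lambda$, so $s_jc=\lambda$ and
$c=\lambda-\alpha_j$. If some $k\in J$ were joined to $j$, we would have
$s_ks_j\lambda-c=-\alpha_k$, which is impossible. Thus $J=K$ and $V=\ell$, as
required. \enp

\section{The metasymplectic case}

Let $\Delta$ have type $F_4$. Its vertices of types $1,2,3,4$ are the points,
lines, planes and symplecta of a metasymplectic space $\Gamma$. We use the
standard properties of these spaces; see \cite{Coh} and
\cite[Chapter 10]{Tit}.

Assume first that $j=1$. Only one node is joined to $j$, so $J=K$ and the
standard blocks are the lines. The points of an apartment are the long roots.
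Two distinct points are collinear, symplectic, special or opposite according as
their inner product is $1$, $0$, $-1$ or $-2$. A special pair has exactly one
point collinear with both of its members; in an apartment this point is their
sum. A symplectic pair lies in a unique symplecton. A point opposite to some
point of a symplecton is symplectic to exactly one point of that symplecton.

Suppose that some block is not standard. By Proposition \ref{short}, $O$
consists of all collinear and all symplectic pairs. We need the following
observation. Let $e,a$ be collinear, and let $\ip xe<0\le\ip xa$. Choose an
apartment containing $x$, $e$ and the line $ea$. The point $a$ is the point of
this line nearest to $x$, so it lies in the apartment. This excludes $x=-e$.
Hence $x,e$ is a special pair, and the point $z=x+e$ collinear with both
satisfies $\ip za\ge1$. Thus $z$ is equal to or collinear with $a$.

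Say that a pair $a,b$ \emph{has a centre} if there is $e\in O(a)\cap O(b)$ with
$$
O(a)\cap O(b)\subset O(e)\cup\{e\}.
$$
This property is preserved by $H$.

Let $a,b$ be special and let $e$ be collinear with both. Suppose that
$x\in O(a)\cap O(b)$ and $\ip xe<0$. By the observation, the unique point $z$
collinear with $x$ and $e$ is equal to or collinear with each of $a$ and $b$.
This forces $z=e$, which is absurd. So special pairs have a centre.

Let $a,b$ be opposite and $e\in O(a)\cap O(b)$. By the observation, $e$ is
symplectic to both. Let $\xi$ be the symplecton containing $a$ and $e$, and
choose an apartment containing $b$, $a$ and $\xi$. It contains a point of $\xi$
orthogonal to $a$ and to $b=-a$, and by uniqueness this point is $e$. Then $-e$
belongs to $O(a)\cap O(b)$ but not to $O(e)\cup\{e\}$. So opposite pairs have
no centre.

Consequently $H$ preserves opposition. For a symplectic pair $c,d$ there is a
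point opposite to $c$ in $O(d)$, namely $-c$ in any apartment containing the
pair. For a collinear pair there is no such point, again by the observation.
This contradicts the fact that $O$ is a single $H$-orbit. Hence all blocks are
lines, and the case $j=1$ is settled.

Now let $j=2$. The elements of $X$ are the lines of $\Gamma$. Two of them are
collinear in $X$ if they are coplanar, and the lines of $X$ are the planar
pencils. In $\Gamma$, a point collinear with two points of a line is collinear
with all of them, and the maximal singular subspaces are the planes. The lines
through a point $p$ form a dual polar space of rank three, whose quads are
given by the symplecta through $p$. Call two distinct lines of $\Gamma$
\emph{close} if they meet and lie in a common symplecton. This means that they
have distance at most two in such a dual polar space. The short roots $\alpha$
with $\ip\lambda\alpha=1$ are conjugate under $W_I$ to $\alpha_2+\alpha_3$. So
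the pairs described in Proposition \ref{short} are the close pairs that are not
coplanar.

We first show that $H$ preserves closeness. The set $V$ is a pencil, the set of
lines in a plane, or the set of lines through a point $p$. In each case all
pairs in $O$ consist of intersecting lines. In the third case take a plane
$\pi$ through $p$ and a line $x\subset\pi$ missing $p$. Then $O(x)$ contains
the infinitely many lines through $p$ in $\pi$, and none of the infinitely many
other lines through $p$. This contradicts the uniformity of $V$. Therefore $O$
is either closeness or coplanarity.

In the latter case we use the fact that two noncoplanar lines $x,y$ are close
if and only if at least two lines are coplanar with both. If $x$ and $y$ meet
in $p$, then every such line passes through $p$, and the fact follows by
considering the dual polar space at $p$. If $x$ and $y$ are disjoint, such a
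line joins a point of $x$ collinear with all of $y$ to a point of $y$ collinear
with all of $x$. Two such lines would make $x\cup y$ span a singular subspace
of dimension three, which is impossible. So $H$ preserves closeness in both
cases.

It remains to recover the pencils from closeness. For close lines $a,b$ meeting
in $p$, let $Y$ be the set of lines equal or close to each of $a$ and $b$. Let
$Z$ be the set of elements of $Y$ that are close to all other elements of $Y$.
We regard $Y\setminus Z$ as a graph in which close lines are joined.

Suppose that $a,b$ lie in a plane $\pi$. Then $Y$ consists of the lines of
$\pi$ and a nonempty set $Y_1$ of lines through $p$ outside $\pi$. A line of
$Y_1$ does not meet any line of $\pi$ that misses $p$. It is close to every
line of the pencil $(p,\pi)$. Indeed, in a dual polar space, a point at
distance at most two from two points of a line is at distance at most two from
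all points of that line. Hence $Z$ is the pencil $(p,\pi)$, and $Y\setminus Z$
is disconnected.

Suppose that $a,b$ are not coplanar. Then all lines of $Y$ pass through $p$,
and we work in the dual polar space at $p$, with distance $d$. The quad $\xi$
containing $a$ and $b$ is a clique contained in $Y$. Every $y\notin\xi$ has a
unique neighbour $y'\in\xi$, and $d(y,z)=1+d(y',z)$ for all $z\in\xi$. Thus
$y\in Y$ if and only if $y'$ is a common neighbour of $a$ and $b$. There are at
least two such common neighbours, they are at mutual distance two, and each has
the form $y'$. It follows that none of them belongs to $Z$. So every element of
$Y\setminus\xi$ is joined to the nonempty clique $\xi\setminus Z$, and
$Y\setminus Z$ is connected.

The pencils are therefore exactly the sets $Z$ for which $Y\setminus Z$ is
disconnected. Hence $H$ permutes them, and Theorem \ref{family} is proved.
\enp

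\end{document}
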